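\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pos}{\mathrm{Pos}}
\newcommand{\sq}{\mathrm{Sq}}
\newcommand{\conv}{\mathrm{Conv}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vr}{\mathrm{vr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\title[Volumes of nonnegative polynomials and sums of squares]{Volumes of nonnegative polynomials and sums of squares: multiforms and arbitrary Newton polytopes}
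\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the volume radii of the cones of nonnegative multihomogeneous forms, sums of squares, and sums of powers of linear forms. The estimates are sharp up to absolute constants for all degrees, all block sizes and any number of blocks. We also estimate the fraction of sums of squares for an arbitrary Newton polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta_{n,d}$ be the set of exponents of the monomials of degree $d$ in $x_1,\ldots,x_n$. Fix a lattice polytope $P\subseteq\conv(\Delta_{n,d})$ of positive dimension, and put
$$Q=2P,\qquad \cA=P\cap\Z^n,\qquad \cB=Q\cap\Z^n,\qquad R=\#\cA,\qquad M=\#\cB .$$
Let $W$ and $V$ be the spaces of real forms with exponents in $\cA$ and in $\cB$. The nonnegative forms in $V$ make up a cone $\pos_Q$. It contains the cone $\sq_Q$ of sums of squares of elements of $W$, whose members can be recognized by semidefinite programming.

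The cases of equality $\sq_Q=\pos_Q$ were found by Hilbert for dilated standard simplices, by Choi, Lam and Reznick \cite{CLR} for their products, and by Blekherman, Smith and Velasco \cite{BSV} in general. If $\cB\neq\cA+\cA$, then $\sq_Q$ lies in a proper subspace of $V$ and has no volume. We therefore assume that $\cB=\cA+\cA$.

\subsection{The Fraction of Sums of Squares}

A \emph{normalization} is a linear functional $\ell$ on $V$ that is positive on $\pos_Q\setminus\{0\}$. We set
$$\theta(Q,\ell)=\left(\frac{\vol(\sq_Q\cap\{\ell=1\})}{\vol(\pos_Q\cap\{\ell=1\})}\right)^{1/M}.$$

\begin{que}\label{que}
What is the order of magnitude of $\theta(Q,\ell)$?
\end{que}

For the space of all forms of a fixed degree $2d$, normalized by the average on the sphere, Blekherman \cite{Ble06} showed that the answer is $n^{(1-d)/2}$. His method was carried over to multihomogeneous forms by Rojas and Sethuraman \cite{RS} and by Erg\"ur \cite{Erg}, and to biforms by Klep, McCullough, \v{S}ivic and Zalar \cite{KMSZ}. We use the setting of \cite{Erg}.

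\begin{dfn}
Let $N=(n_1,\ldots,n_m)$ and $D=(2d_1,\ldots,2d_m)$, with $n_i\ge2$, $d_i\geq1$, $n=\sum n_i$ and $d=\sum d_i$. In the \emph{multihomogeneous case}, $\cB=\prod_i\Delta_{n_i,2d_i}$, and $\ell(f)=\int_Sf\,d\sigma$ for the uniform probability measure $\sigma$ on $S=\prod_iS^{n_i-1}$. We then write $\pos_{N,D}$, $\sq_{N,D}$ and $\theta_{N,D}$. The cone $L_{N,D}$ is generated by the products $l_1^{2d_1}\cdots l_m^{2d_m}$, where $l_i$ is a linear form in the $i$th block of variables. For any of these cones $X$, put
$$\mu(X)=\left(\frac{\vol(X\cap\{\ell=1\})}{\vol(B)}\right)^{1/M},$$
where $B$ is the unit ball of $V$ in $L_2(\sigma)$. \dia
\end{dfn}

The main theorem of \cite{Erg} places $\mu(\pos_{N,D})$ between $\frac14(\max_i n_i)^{-1/2}\prod_i(2d_i+1)^{-1/2}$ and $5$. Its upper and lower bounds for the other two cones differ by factors at least exponential in $d$. The bounds of \cite{KMSZ} have the right order for two blocks of fixed degrees.

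We close all three gaps. A constant lost in each block would cost a factor exponential in $m$, so the contribution of a block has to be identified exactly.

\begin{dfn}\label{constants}
Consider a single block $(n,2d)$. Let $h_j$ be the dimension of the space $H_j$ of spherical harmonics of degree $j$ on $S^{n-1}$, and let $G_j$ be the corresponding ultraspherical polynomial, with $G_j(1)=1$. Put $q_j=h_jG_j+h_{j-2}G_{j-2}+\cdots$. For a function $\varphi$ of one variable, $\int\varphi$ denotes the average of $\varphi(x_1)$ on $S^{n-1}$. For $0\le k\le d$ let
$$a_k=\int G_{2k}G_dq_d,\qquad t_k=\frac{d!\,\Gamma(d+\frac n2)}{(d-k)!\,\Gamma(d+k+\frac n2)},\qquad \omega_k=\frac{h_{2k}}{\binom{n+2d-1}{2d}},$$
and define $\kappa(n,d)=\prod_ka_k^{\omega_k/2}$ and $\tau(n,d)=\prod_kt_k^{\omega_k}$. \dia
\end{dfn}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

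\begin{thm}\label{main}
Let $\Lambda=\sum_{i=1}^m n_i\log\bigl(1+\frac{nd_i}{n_i+d_i}\bigr)$. For all $m$, $N$ and $D$,
$$\mu(\pos_{N,D})\asymp\frac1{\sqrt\Lambda},\qquad \mu(\sq_{N,D})\asymp\prod_{i=1}^m\kappa(n_i,d_i),\qquad \mu(L_{N,D})\asymp\sqrt\Lambda\,\prod_{i=1}^m\tau(n_i,d_i).$$
\end{thm}

Lemma \ref{ak} gives a finite formula for $a_k$ and shows that $R^{-1/2}\le\prod_i\kappa(n_i,d_i)\le(R/M)^{1/2}$. In the multiquadratic case, which is singled out in \cite{Erg,KMSZ}, the theorem reads as follows.

\begin{cor}\label{quad}
If $D=(2,\ldots,2)$, then
$$\theta_{N,D}\asymp\Bigl(\sum_in_i\log\frac{2n}{n_i}\Bigr)^{1/2}\prod_i\Bigl(\frac2{n_i+2}\Bigr)^{\frac12-\frac1{n_i(n_i+1)}}.$$
\end{cor}

We also obtain an asymptotic counterpart of the classification in \cite{CLR}.

\begin{cor}\label{clr}
Let $n'$ be the number of variables left after deleting a largest block with $d_i=1$, if there is one. Along any sequence of pairs $(N,D)$, we have $\theta_{N,D}\to0$ if and only if $n'\to\infty$.
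\end{cor}

\begin{rem}
The eigenvalues $t_k$ appear in \cite{Erg} with an extra factor $\pi^{-2k}$, and the resulting upper bound for $\mu(L_{N,D})$ is too small. For $N=D=(2,\ldots,2)$ it is $O((\sqrt3/\pi^2)^m)$, whereas the true order is $\sqrt{m\log(m+1)}\,4^{-m/3}$. The bounds stated in \cite{RS} for the nonnegative cone also conflict with Theorem \ref{main} for general $m$. We use none of these bounds.
\end{rem}

\subsection{Arbitrary Newton Polytopes}

Question \ref{que} for general polytopes is raised and left open in \cite{Erg}. In every fixed degree we answer it by counting lattice points.

\begin{dfn}
Let $p_i$ be the proportion of the exponents $\gamma\in\cB$ with $\gamma_i>0$, and let $p(\gamma)=\min\{p_i:\gamma_i>0\}$. The \emph{effective number of variables} of $Q$ is the geometric mean $n_Q=\prod_{\gamma\in\cB}p(\gamma)^{-1/M}$. \dia
\end{dfn}

\begin{thm}\label{sparse}
If $\ell$ is the average on $S^{n-1}$, then for every $Q$
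$$C^{-d}\sqrt{n_Q/R}\le\theta(Q,\ell)\le C^d\sqrt{n_Q/R}.$$
\end{thm}

\begin{ex}
For $\cB=\Delta_{n,2d}$ we have $n_Q=(n+2d-1)/(2d)$, which recovers Blekherman's theorem. If $\cA$ lists the monomials $x_ix_j$ given by the edges of a $k$-regular bipartite graph, then $R=nk/2$ and $p_i\asymp1/n$. Hence $\theta\asymp k^{-1/2}$ for every such graph. \dia
\end{ex}

There is also an upper bound that involves neither $d$ nor the normalization. Let $\nu=\dim Q$, and let $\Vol(Q)$ be $\nu!$ times the volume of $Q$ relative to the lattice in its affine hull.

\begin{thm}\label{free}
Let $\Lambda_Q=\nu+1+\log(1+\Vol(Q)/M)$. For every $Q$ and every normalization $\ell$,
$$\theta(Q,\ell)\le C\sqrt{\Lambda_QR/M}.$$
\end{thm}

\begin{cor}\label{dilate}
For all sufficiently large integers $t$ and every normalization $\ell$, we have $\theta(tQ,\ell)\le C\sqrt{\nu\log(\nu+1)}\,2^{-\nu/2}$. Cubes attain this order in every dimension $\nu$.
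\end{cor}

We do not determine the absolute constants. In particular, when $n'$ is bounded our results do not decide whether $\theta_{N,D}$ stays away from $1$ outside the cases of equality.

Section 2 collects the known results that we need. Sections 3, 4 and 5 treat the three cones in turn, and Section 6 proves the corollaries.

\section{Background Material}

\subsection{Convex Geometry}

For a set $K$ in an $M$-dimensional Euclidean space with unit ball $B$, put $\vr(K)=(\vol K/\vol B)^{1/M}$. Thus $\vr(K)\asymp\sqrt M(\vol K)^{1/M}$. We use Santal\'o's inequality $\vr(K)\vr(K^\circ)\le1$ for symmetric convex bodies, and the Rogers--Shephard inequality $\vr(K-K)\le4\vr(K)$ for all convex bodies; see \cite{AGM}.

For a cone $X\subseteq\pos_Q$, let $\widehat X=X\cap\{\ell\le1\}$ and $X^\pm=\conv(\widehat X\cup-\widehat X)$. Since $\widehat X$ is a pyramid over $X\cap\{\ell=1\}$, of height $1$ in the multihomogeneous case, we have
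\begin{equation}\label{reduce}
\vr(\widehat X)\asymp\vr(X^\pm),\qquad\theta(Q,\ell)=\frac{\vr(\widehat{\sq}_Q)}{\vr(\widehat{\pos}_Q)},\qquad\mu(X)=M^{1/M}\vr(\widehat X).
\end{equation}

For $r\in\pos_Q$, let $I_r=\{f\in V:|f|\le r\text{ on }\R^n\}$. In the multihomogeneous case we write $I$ for the set of $f\in V$ with $|f|\le1$ on $S$. The next lemma is an averaging argument of Stein \cite{Ste}.

\begin{lem}\label{interval}
We have $\vr(\widehat{\pos}_Q)\asymp\sup\{\vr(I_r):r\in\widehat{\pos}_Q\}$. Moreover, $\mu(\pos_{N,D})\asymp\vr(I)$.
\end{lem}

\begin{proof}
Let $K=\widehat{\pos}_Q$. For $r\in K$ we have $\frac12(r+I_r)\subseteq K$ and $K\cap(2r-K)\subseteq r+I_r$. The function $r\mapsto\vol(K\cap(2r-K))$ is supported on $K$ and has integral $2^{-M}(\vol K)^2$. So its maximum is at least $2^{-M}\vol K$.

This function is log-concave. In the multihomogeneous case it is also invariant under $\prod_iO(n_i)$, so it attains its maximum at an invariant form. Such a form is constant on $S$, with value at most $1$.
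\end{proof}

\subsection{Gaussian Inequalities}

\v{S}id\'ak's lemma says that the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures \cite{AGM}. Hypercontractivity \cite[Ch.~5]{Jan} says that a polynomial $f$ of degree at most $k$ satisfies, for the standard Gaussian measure,
\begin{equation}\label{hyper}
\|f\|_p\le(p-1)^{k/2}\|f\|_2\quad(p\ge2),\qquad\|f\|_2\le3^k\|f\|_1 .
\end{equation}
By polar coordinates, the first inequality also holds for forms on the sphere.

The following theorem is due, with other constants, to Akbas and Sra \cite[Thm.~1.4]{AS}. Since it is recent, we include a proof. The argument is theirs, as streamlined by Bansal and Kook \cite{BK}.

\begin{thm}[Akbas--Sra]\label{smallball}
Let $A_1,\ldots,A_M$ be symmetric $R\times R$ matrices with $\sum A_j^2\preceq\frac19\Id$. Then $\{x\in\R^M:\|\sum x_jA_j\|<1\}$ has standard Gaussian measure at least $e^{-R}$.
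\end{thm}

\begin{proof}
Let $w$ be a bounded $C^2$ function on $\R^M$ with positive definite matrix values, such that
$$\Theta_w:=\sum_{j,k}\bigl\langle(\partial_kw\,w^{-1}\partial_jw-\partial_{jk}w)u_j,u_k\bigr\rangle\ge0\qquad\text{for all }u_1,\ldots,u_M\in\R^R.$$
Cordero-Erausquin's inequality \cite[Thm.~4]{CE}, applied to $we^{-|x|^2/2}$, gives for every affine $F:\R^M\to\R^R$
\begin{equation}\label{BL}
\min_{v\in\R^R}\E\langle w(F-v),F-v\rangle\le\sum_j\E\langle w\,\partial_jF,\partial_jF\rangle ,
\end{equation}
where the expectations are Gaussian.

Put $A=\sum x_jA_j$ and $Y=(\Id-A)^{-1}$. Let $w=\det(\Id-A^2)Y$ on $\Omega=\{\|A\|<1\}$, and $w=0$ elsewhere. With $T_{abc}=\sum_j(Y^{1/2}A_jY^{1/2})_{ab}(Y^{1/2}u_j)_c$, differentiation and the log-concavity of $\det(\Id+A)$ give
$$\Theta_w\ge\det(\Id-A^2)\sum_{a,b,c}\bigl(T_{abc}^2-T_{abc}T_{acb}\bigr)\ge0\qquad\text{on }\Omega.$$
To obtain \eqref{BL} for this $w$, let $\chi=\tr A^{2j}+|x|^2/j$. Extend $w$ from a neighbourhood of the compact set $\{\chi\le1\}$ to a smooth positive definite function that is constant near infinity, and multiply it by $\exp(-k(\chi-1)_+^3)$. For large $k$ the product satisfies $\Theta\ge0$ everywhere. Now let $k\to\infty$ and then $j\to\infty$.

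Replace $A$ by $tA$, where $0\le t\le1$. Let $Z(t)=\E[1_\Omega\det(\Id-t^2A^2)]$ and $\bar Y=\E w/Z(t)$. Let $z(t)$ be the largest eigenvalue of $\bar Y$, with unit eigenvector $v$. Since the scalar weight is even, \eqref{BL} with $F=(\Id-tA)v$ gives $1-1/z\le t^2z/9$. Thus $z\ne2$. As $z$ is continuous and $z(0)=1$, we get $z<2$, and hence $z-1\le4t^2/9$. Using evenness again,
$$(\log Z)'(t)=-\tfrac2t\tr(\bar Y-\Id)\ge-R .$$
The measure in question is at least $Z(1)\ge e^{-R}$.
\end{proof}

\subsection{Ultraspherical Polynomials}

Here we consider one block and set $\alpha=n/2$. The classical facts below are in \cite[Ch.~6 and 9]{AAR}. The reproducing kernel of $H_j$ is $h_jG_j(\langle v,w\rangle)$, and that of the forms of degree $j$ is $q_j(\langle v,w\rangle)$. The polynomial $q_j$ is the Gegenbauer polynomial $C_j^\alpha$. By the Funk--Hecke formula, a kernel $\varphi(\langle v,w\rangle)$ acts on $H_j$ as the scalar $\int\varphi G_j$. With $u_j=(\alpha)_j/j!$, Dougall's formula is
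\begin{equation}\label{dougall}
q_aq_b=\sum_{j=0}^{\min(a,b)}\frac{a+b+\alpha-2j}{a+b+\alpha-j}\,u_ju_{a-j}u_{b-j}\,\frac{(2\alpha)_{a+b-j}}{(\alpha)_{a+b-j}}\,\frac{(a+b-2j)!}{(2\alpha)_{a+b-2j}}\;q_{a+b-2j}.
\end{equation}

\begin{lem}\label{ak}
We have $a_k=h_d^{-1}\sum_{j=k}^ds_j(1-\zeta_j)$, where
$$s_j=\frac{2j+\alpha}{d+j+\alpha}\,u_{d-j}u_j^2\,\frac{(2\alpha)_{d+j}}{(\alpha)_{d+j}}\,\frac{(2j)!}{(2\alpha)_{2j}},$$
$\zeta_0=\zeta_d=0$, and for $0<j<d$
$$\zeta_j=\frac{d-j}{d-j+\alpha-1}\cdot\frac{d+j+\alpha}{d+j+2\alpha-1}\cdot\frac{j(j+\alpha)}{(j+1)(j+\alpha-1)}.$$
Consequently $a_0\ge\cdots\ge a_d>0$, and $1/R\le\kappa(n,d)^2\le R/M$. For each fixed $n$ we have $\inf_d\kappa(n,d)>0$.
\end{lem}

\begin{proof}
Since $h_dG_d=q_d-q_{d-2}$, with $q_{-1}=0$, formula \eqref{dougall} gives $h_dG_dq_d=\sum_js_j(1-\zeta_j)q_{2j}$. The integral $\int G_{2k}q_{2j}$ is $1$ for $j\ge k$ and $0$ otherwise. This proves the formula for $a_k$.

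As $\alpha\ge1$, each factor of $\zeta_j$ is at most $1$, so $a_k$ is nonincreasing. The ratios $u_j/u_{j-1}$ are nonincreasing, so $a_d=u_d^2/(u_{2d}h_d)\ge1/R$. Also $\sum_kh_{2k}a_k=\int q_{2d}G_dq_d=q_d(1)=R$. The arithmetic-geometric mean inequality now gives $\kappa^2\le R/M$.

If $n=2$, then $a_0=1$ and $a_k=\frac12$ for $k\ge1$, so
\begin{equation}\label{kappa2}
\kappa(2,d)=2^{-d/(2d+1)}.
\end{equation}
Fix $n\ge3$, and let the constants depend on $n$ for the rest of this proof. Stirling's formula gives $s_j\ge c\,d^{\alpha-1}(d-j+1)^{\alpha-1}$. Moreover $1-\zeta_j\ge c/(d-j+1)$ and $h_d\le Cd^{2\alpha-2}$. Hence $a_k\ge c((d-k+1)/d)^{\alpha-1}$. Since $\omega_k\le C/d$, the sum $\sum_k\omega_k\log(1/a_k)$ is bounded in $d$.
\end{proof}

\section{The Cone of Nonnegative Polynomials}

\subsection{The Upper Bound for Multiforms}

For $v\in S$, let $q_v\in V$ represent evaluation at $v$ in $L_2(\sigma)$. Then $I^\circ=\conv\{\pm q_v:v\in S\}$. The vectors $\phi_v=q_v/\sqrt M$ have length one, and $M\int\phi_v\otimes\phi_v\,d\sigma=\Id$.

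Put $K(v,w)=\langle\phi_v,\phi_w\rangle$. For fixed $v$, the measure $\mathbb P=MK(v,\cdot)^2\sigma$ is a probability measure. We write $\|K\|_{(p)}$ for the norm of $K(v,\cdot)$ in $L_p(\mathbb P)$. This norm does not depend on $v$, and it is the product of the corresponding norms for the blocks.

\begin{lem}\label{moments}
For all $p\ge2$ we have $\|K\|_{(p)}\le C_1p/\Lambda$, with an absolute constant $C_1$.
\end{lem}

\begin{proof}
Let $\psi(p)=\sum_in_i\log\bigl(1+\frac{pd_i}{n_i+d_i}\bigr)$, so that $\Lambda=\psi(n)$. In the first two steps there is a single block. Then $K=q_{2d}(t)/q_{2d}(1)$, where $t=\langle v,w\rangle$.

\emph{Step 1: $\|K\|_{(p)}\le e^{-c\psi(p)/p}$.} The even polynomial $K$ satisfies
$$(1-t^2)K''-(n+1)tK'+(n+1)\lambda K=0,\qquad\lambda=K'(1)=\frac{2d(2d+n)}{n+1}.$$
Let $x_1>\cdots>x_d$ be its positive zeros, and put $\eta=n/(n+d)$. We claim that $1-x_1^2\ge\eta^2/48$. For $n=2$ this follows from $x_1=\cos\frac\pi{2d+1}$. For $n\ge3$, recall that $x_1$ is an eigenvalue of the Jacobi matrix with zero diagonal and off-diagonal entries
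$$\frac12\Bigl(1-\frac{\alpha(\alpha-1)}{(j+\alpha)(j+\alpha-1)}\Bigr)^{1/2},\qquad1\le j<2d .$$
Hence $1-x_1^2\ge\alpha(\alpha-1)/(2d+\alpha)^2\geq\eta^2/48$.

Suppose that $0\le t\le 1$ and $u=1-t^2\le\eta^2/192$. Since $\lambda=\sum_j2/(1-x_j^2)$,
$$0<K(t)=\prod_j\Bigl(1-\frac u{1-x_j^2}\Bigr)\le e^{-\lambda u/2},\qquad0\le\frac{K'(t)}{K(t)}=\sum_j\frac{2t}{t^2-x_j^2}\le\frac43\lambda .$$
At such a point, Sonin's function $K^2+(1-t^2)K'^2/((n+1)\lambda)$ is at most $e^{-\lambda u}(1+\frac{16}{27}\lambda u)\le e^{-\lambda u/3}$. Its derivative is $2ntK'^2/((n+1)\lambda)$, so it increases on $[0,1]$. Since $\lambda\eta^2\ge nd/(n+d)$, we obtain for all $t\in[-1,1]$
$$|K(t)|\le\exp\Bigl(-\frac{c\,nd}{n+d}\,Y\Bigr),\qquad Y=\min\Bigl(1,\frac{192(1-t^2)}{\eta^2}\Bigr).$$

Put $b=(n-1)/2$. Under $\sigma$ the variable $1-t^2$ has the law $\mathrm{Beta}(b,\frac12)$, so $\sigma(1-t^2\le u)\le u^b$. The density of $\mathbb P$ is at most $M\le(4e/\eta)^{2b}$. As $(4e)^2<192$, it follows that $\mathbb P(Y\le y)\le y^b$. So $Y$ stochastically dominates a $\mathrm{Beta}(b,1)$ variable $Y'$. The product of $Y'$ with an independent $\mathrm{Gamma}(b+1)$ variable has the law $\mathrm{Gamma}(b)$. Jensen's inequality therefore gives $\E e^{-aY}\le(1+\frac a{b+1})^{-b}$ for $a\ge0$. Take $a=cpnd/(n+d)$, and use $n/4\le b\le n-1$, to finish Step 1.

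\emph{Step 2: $\|K\|_{(p)}\le(Cp/n)\,e^{-c\psi(p)/p}$.} We first show that
\begin{equation}\label{poly}
\|K\|_{(p)}\le(Cp/n)^{\min(d,2)}.
\end{equation}
By \eqref{hyper}, $\|K\|_{(p)}^p=M\int|K|^{p+2}\le(p+1)^{d(p+2)}M^{-p/2}$. Since $M\ge(\frac n{2d})^{2d}$, this gives $\|K\|_{(p)}\le(10pd/n)^d$, which settles $d=1$. It also settles $2\le d\le n/(10ep)$, because the bound decreases with $d$ in that range. For larger $d$ we have $\psi(p)\ge cn$, and Step 1 gives $\|K\|_{(p)}\le e^{-cn/p}\le(Cp/n)^2$.

If $d\ge2$, take the geometric mean of \eqref{poly} and Step 1. If $d=1$, then $\psi(p)\le p$, and \eqref{poly} suffices.

\emph{Step 3: several blocks.} Let $n_1$ be the largest block size. Put $s=\max(p,n_1)$ and $y=\psi(s)/s$. Use Step 2 for the first block if $p\le n_1$, and Step 1 in all other cases. Since $\psi(p)/p$ decreases with $p$, we get $\|K\|_{(p)}\le(Cp/s)e^{-cy}$.

For every $i$ we have $sd_i/(n_i+d_i)\ge2/3$, so $y\ge n/(2s)$. By concavity of $\psi$,
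$$\Lambda\le\max(1,n/s)\,\psi(s)\le sy\max(1,2y)\le Cse^{cy}.\qedhere$$
\end{proof}

To bound the volume of $I^\circ$ from below, we map a large part of Gaussian space into a multiple of it and estimate the Jacobian. The weights and their second moments are those of Gaussian multiplicative chaos \cite{Kah}. Summing over a sequence of temperatures will control the small eigenvalues of the Jacobian.

\begin{lem}\label{orbitope}
We have $\vr(I^\circ)\ge c\sqrt\Lambda$.
\end{lem}

\begin{proof}
For $\beta>0$ and $g\in V$, define
\begin{align*}
F_\beta(g)&=e^{-\beta^2/2}\int_S\sinh(\beta\langle g,\phi_v\rangle)\,q_v\,d\sigma(v),\\
J_\beta(g)&=Me^{-\beta^2/2}\int_S\cosh(\beta\langle g,\phi_v\rangle)\,\phi_v\otimes\phi_v\,d\sigma(v).
\end{align*}
The derivative of $F_\beta$ is $\beta M^{-1/2}J_\beta$, and $J_\beta$ is positive definite. If $g$ is a standard Gaussian vector, then $\E J_\beta=\Id$. By Lemma \ref{moments},
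$$\E\|J_\beta-\Id\|_{HS}^2=M^2\iint K^2\bigl(\cosh(\beta^2K)-1\bigr)\,d\sigma\,d\sigma\le M\sum_{j\ge1}\Bigl(\frac{eC_1\beta^2}\Lambda\Bigr)^{2j}.$$
Choose $\beta_0^2=\Lambda/(2eC_1)$ and $\beta_k=2^{-k}\beta_0$. For $\beta=\beta_k$ the right side is at most $16^{-k}M/3$.

Let $F=\sum_{k\ge0}2^{-k}F_{\beta_k}$ and $J=\sum_{k\ge0}4^{-k}J_{\beta_k}$. Both series converge locally uniformly. The derivative of $F$ is the positive definite operator $\beta_0M^{-1/2}J$, so $F$ is injective.

Since $J\succeq4^{-k}J_{\beta_k}$, at most $4\|J_{\beta_k}-\Id\|_{HS}^2$ eigenvalues of $J$ are smaller than $4^{-k}/2$. The eigenvalues $\lambda_i$ of $J$ therefore satisfy
$$\E\sum_i\log_+\frac1{\lambda_i}\le M\log2+\log4\sum_{k\ge0}\frac43\,16^{-k}M\le3M .$$
Next, $|\sinh|\le\cosh$ shows that the norm of $F(g)$, in the space with unit ball $I^\circ$, has expectation at most $2$.

By Markov's inequality, the set where $\det J\ge e^{-12M}$ and $F(g)\in8I^\circ$ has Gaussian measure at least $\frac12$. Its Lebesgue measure is then at least $1$. The change of variables formula gives $\vol(8I^\circ)\ge(e^{-12}\beta_0M^{-1/2})^M$.
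\end{proof}

\subsection{The Lower Bound}

The next lemma applies to any finite nonempty set $\cB$ of exponents, with $M=\#\cB$ and $Q=\conv(\cB)$. The use of \v{S}id\'ak's lemma for such volume estimates goes back to Gluskin \cite{Glu}.

\begin{lem}\label{chain}
Let $f_1,\ldots,f_M$ be a basis of the polynomials with exponents in $\cB$. The set
$$\Bigl\{g\in\R^M:\ \Bigl|\sum g_jf_j\Bigr|\le\Bigl(\sum f_j^2\Bigr)^{1/2}\text{ on }\R^n\Bigr\}$$
has Lebesgue measure at least $(c/\sqrt{\Lambda_Q})^M$.
\end{lem}

\begin{proof}
Let $\cN$ be the set of unit vectors obtained by normalizing the nonzero values of $(f_1,\ldots,f_M)$. It lies on the complex cone over a projective toric variety. This cone has dimension $\nu+1$, and its degree $\delta$ is at most $\Vol(Q)$ by Kouchnirenko's theorem \cite{Kou}.

Let $\omega$ be the volume of the unit ball of $\mathbb C^{\nu+1}$. The part of the cone in the ball of radius $t$ about the origin has volume $\delta\omega t^{2\nu+2}$. By Lelong's inequality, the part in a ball of radius $t$ about any of its points has volume at least $\omega t^{2\nu+2}$. See \cite{Chi} for both facts. So for $j\ge0$, a maximal $2^{-j}$-separated subset $\cN_j$ of $\cN$ satisfies
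$$\#\cN_j\le\delta\,(3\cdot2^j)^{2\nu+2}\le Me^{3(j+1)\Lambda_Q}.$$

Let $U_0=\cN_0$. For $j\ge1$, form $U_j$ by subtracting from each point of $\cN_j$ a nearest point of $\cN_{j-1}$. Every $u\in U_j$ has length at most $2^{1-j}$. Hence the slab
$$|\langle g,u\rangle|\le2^{1-j}\sqrt{8(j+1)\Lambda_Q}$$
has Gaussian measure at least $1-e^{-4(j+1)\Lambda_Q}$. By \v{S}id\'ak's lemma, the intersection of all these slabs has Gaussian measure, and so Lebesgue measure, at least $\exp(-2M\sum_je^{-j-1})\ge e^{-2M}$.

Each point of $\cN_j$ is a sum of one element from each of $U_0,\ldots,U_j$, and $\bigcup_j\cN_j$ is dense in $\cN$. So every $g$ in the intersection satisfies $|\langle g,\cdot\rangle|\le C\sqrt{\Lambda_Q}$ on $\cN$. Rescaling finishes the proof.
\end{proof}

\begin{lem}\label{I}
In the multihomogeneous case, $\Lambda_Q\le5\Lambda$, $\vr(I)\asymp\Lambda^{-1/2}$ and $\vr(I^\circ)\asymp\Lambda^{1/2}$.
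\end{lem}

\begin{proof}
Put $\nu_i=n_i-1$. We have $\Vol(Q)=\nu!\prod_i(2d_i)^{\nu_i}/\nu_i!\le\prod_i(2d_i\nu/\nu_i)^{\nu_i}$ and $M\ge\prod_i((2d_i+\nu_i)/\nu_i)^{\nu_i}$. Therefore
$$\frac{\Vol(Q)}M\le\prod_i\Bigl(\frac{2nd_i}{n_i+d_i}\Bigr)^{\nu_i}\le e^{2\Lambda}.$$
Since $\Lambda\ge n/2\ge1$, we get $\Lambda_Q\le5\Lambda$.

An orthonormal basis of $V$ has $\sum f_j^2=M$ on $S$, so Lemma \ref{chain} gives $\vr(I)\ge c/\sqrt\Lambda$. Lemma \ref{orbitope} and Santal\'o's inequality supply the other three bounds.
\end{proof}

Lemmas \ref{interval} and \ref{I} prove the first estimate of Theorem \ref{main}.

\subsection{General Polytopes}\label{general}

For Theorem \ref{sparse} we may rescale $\ell$ so that $\ell(f)=\E f(z)$, where $z$ is a standard Gaussian vector. The norms $\|\cdot\|_p$ now refer to this measure. Volumes are computed in the differential inner product $\langle\cdot,\cdot\rangle_D$, for which the monomials $m_\gamma=x^\gamma/\sqrt{\gamma!}$ are orthonormal.

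Let $\mathrm{He}_\gamma$ be the orthonormal Hermite polynomials. If $f$ is a form of degree $|\gamma|$, its coefficient at $m_\gamma$ is $\E[f\,\mathrm{He}_\gamma]$. In particular $\|f\|_D\le\|f\|_2$. For $a,b\in\cA$ we have $m_am_b=\binom{a+b}a^{1/2}m_{a+b}$, and $\sum_{a\le\gamma}\binom\gamma a=4^d$ for $\gamma\in\cB$. Also $\|m_a\|_2^2=\prod_i(2a_i-1)!!/a_i!$. These identities give, for $a\in\cA$ and $g,h\in W$,
\begin{equation}\label{basic}
\begin{gathered}
\|m_a\|_2^2\le2^d,\qquad R^2\le4^dM,\qquad\|gh\|_D\le2^d\|g\|_2\|h\|_2,\\
\sum_{\gamma\in\cB}m_\gamma^2\le\Bigl(\sum_{a\in\cA}m_a^2\Bigr)^2.
\end{gathered}
\end{equation}

The upper bound in the next lemma is in the spirit of the estimates for influences of bounded polynomials in \cite{OZ}. Here the polynomials are bounded by an unknown form $r$, so we build positive functionals whose average is exactly $\ell$.

\begin{lem}\label{possparse}
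In this setting, $C^{-d}n_Q^{-1/2}\le\vr(\widehat{\pos}_Q)\le C^dn_Q^{-1/2}$.
\end{lem}

\begin{proof}
\emph{Upper bound.} Fix $r\in\widehat{\pos}_Q$ with $\vol(I_r)>0$. Partition $\cB$ into sets $\cB_i$ so that every $\gamma\in\cB_i$ has $\gamma_i>0$ and $p(\gamma)=p_i$. Let $B_i$ be the unit ball in the span of the monomials from $\cB_i$, and take $y_i=\sum_{\gamma\in\cB_i}c_\gamma m_\gamma\in B_i$.

Let $s(\gamma)\le2d$ be the number of nonzero entries of $\gamma$. The polynomial $\tilde y_i=\sum_{\gamma\in\cB_i}2^{s(\gamma)-1}c_\gamma\mathrm{He}_\gamma$ has $\|\tilde y_i\|_2\le4^d$. By \eqref{hyper} and the Hahn--Banach theorem, there is a function $u_i$ with $|u_i|\le1$ such that
$$\E[u_ih]=36^{-d}\,\E[\tilde y_ih]\qquad\text{for all polynomials $h$ of degree at most }2d .$$

Fix signs $\varepsilon_i$ and a number $|t|\le\frac12$, and let $z,z'$ be independent standard Gaussian vectors. Given $z$ and $z'$, choose the coordinates of a vector $Z$ independently: $Z_i=z_i$ with probability $\frac12+t\varepsilon_iu_i(z)$, and $Z_i=z_i'$ otherwise. Put $\ell_{\varepsilon,t}(f)=\E f(Z)$. For all $|\gamma|\le2d$,
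$$\ell_{\varepsilon,t}(\mathrm{He}_\gamma)=\E\Bigl[\mathrm{He}_\gamma(z)\prod_{i:\gamma_i>0}\bigl(\tfrac12+t\varepsilon_iu_i(z)\bigr)\Bigr].$$
This formula has three consequences for $f\in V$. First, $\ell_{\varepsilon,t}(f)$ is a polynomial in $t$ of degree at most $2d$. Second, its average over the signs is $\ell(f)$. Third, its derivative at $t=0$ is $36^{-d}\langle f,\sum\varepsilon_iy_i\rangle_D$.

Expansion in Legendre polynomials shows that $|\varphi'(0)|\le C^d\int_{-1/2}^{1/2}|\varphi(t)|\,dt$ for polynomials $\varphi$ of degree at most $2d$. For $f\in I_r$ we have $|\ell_{\varepsilon,t}(f)|\le\ell_{\varepsilon,t}(r)$. Hence
$$\E_\varepsilon\sup_{f\in I_r}\Bigl\langle f,\sum\varepsilon_iy_i\Bigr\rangle_D\le C^d\int_{-1/2}^{1/2}\E_\varepsilon\ell_{\varepsilon,t}(r)\,dt\le C^d .$$
The uniform measure on $\prod_iB_i$ is invariant under the sign changes. So at least half of this product lies in $2C^dI_r^\circ$. Since $\#\cB_i\le p_iM$, its volume is at least $\prod_i(p_iM)^{-\#\cB_i/2}=(n_Q/M)^{M/2}$. Thus $\vr(I_r^\circ)\ge C^{-d}\sqrt{n_Q}$. Now apply Santal\'o's inequality and Lemma \ref{interval}.

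\emph{Lower bound.} By \eqref{basic}, the form $r=2^{-d}R^{-1}\sum_{a\in\cA}m_a^2$ has $\ell(r)\le1$. For $j\ge0$ let
$$\cB^{(j)}=\{\gamma\in\cB:2^{-j-1}<p(\gamma)\le2^{-j}\},\qquad k_j=\#\{i:p_i>2^{-j-1}\}.$$
We ignore the empty sets $\cB^{(j)}$. The monomials from $\cB^{(j)}$ involve at most $k_j$ variables. Their convex hull has some dimension $\nu_j<k_j$. Its normalized volume is at most $(2d)^{\nu_j}$, as one sees by projecting injectively onto $\nu_j$ coordinates. So its parameter in Lemma \ref{chain} is at most $2dk_j$.

Let $J_j$ be the set given by that lemma for the basis $\{m_\gamma:\gamma\in\cB^{(j)}\}$, and put $w_j=(2^{-j}k_j)^{1/2}$. Then $\sum w_j^2\le4\sum p_i\le8d$. The Cauchy--Schwarz inequality and \eqref{basic} give
$$\prod_jw_jJ_j\subseteq\sqrt{8d}\,2^dR\;I_r .$$
The left side has volume at least $\prod_j(c\sqrt{2^{-j}/d}\,)^{\#\cB^{(j)}}\ge(c/\sqrt{dn_Q})^M$. Since $\sqrt M\ge2^{-d}R$, we get $\vr(I_r)\ge C^{-d}n_Q^{-1/2}$.
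\end{proof}

\section{The Cone of Sums of Squares}

\subsection{An Ellipsoid of the Right Volume}

Let $Q$ and $\ell$ be arbitrary. Give $W$ the inner product $\ell(gh)$, with orthonormal basis $e_1,\ldots,e_R$. For $y\in V^*$, let $A(y)$ be the symmetric matrix with entries $y(e_ae_b)$. The map $y\mapsto A(y)$ is injective because $\cB=\cA+\cA$. The support function of $\sq_Q^\pm$ is the operator norm $\|A(y)\|$.

For a positive semidefinite matrix $\rho$ of trace one, consider the quadratic form $b_\rho(y)=\tr(\rho A(y)^2)$. Let $\cE_\rho\subseteq V$ be the ellipsoid with support function $\sqrt{b_\rho}$.

\begin{dfn}
We call $\rho$ \emph{balanced} if $b_\rho$ is positive definite and $\sum_jA(y_j)^2\preceq M\,\Id$ for a $b_\rho$-orthonormal basis $y_1,\ldots,y_M$ of $V^*$. \dia
\end{dfn}

This is a matrix form of the Kiefer--Wolfowitz condition for optimal designs \cite{KW}. That some inscribed ellipsoid has the right volume also follows from a result of Ercan \cite[Cor.~9.8]{Erc}. The balance condition will let us compute one.

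\begin{lem}\label{ellipsoid}
A balanced $\rho$ exists. Every balanced $\rho$ satisfies $\vr(\sq_Q^\pm)\asymp\vr(\cE_\rho)$.
\end{lem}

\begin{proof}
Let $\rho$ maximize $\det b_\rho$. The maximum is positive, as $\Id/R$ shows. For any other $\rho'$, the derivative of $\log\det b_{(1-t)\rho+t\rho'}$ at $t=0$ equals $\sum_j\tr(\rho'A(y_j)^2)-M$. This is at most $0$, so $\rho$ is balanced.

Now let $\rho$ be balanced. Since $b_\rho(y)\le\|A(y)\|^2$, we have $\cE_\rho\subseteq\sq_Q^\pm$. Use the coordinates in which $\cE_\rho$ is the unit ball, and apply Theorem \ref{smallball} to the matrices $A(y_j)/(3\sqrt M)$. It shows that $3\sqrt M(\sq_Q^\pm)^\circ$ has Gaussian measure, and so Lebesgue measure, at least $e^{-R}\ge e^{-M}$. Hence $\vr((\sq_Q^\pm)^\circ)\ge c$, and Santal\'o's inequality finishes the proof.
\end{proof}

\subsection{Multiforms}

We identify $V^*$ with $V$ through $L_2(\sigma)$. Then $A(f)$ is multiplication by $f$, followed by the orthogonal projection onto $W$.

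\begin{lem}\label{top}
For a single block, let $\rho$ be $1/h_d$ times the orthogonal projection of $W$ onto $H_d$. Then $b_\rho$ has the eigenvalue $a_k$ on $H_{2k}$, and $\rho$ is balanced.
\end{lem}

\begin{proof}
For $f\in V$ and $e\in W$,
$$\|A(f)e\|_2^2=\iint f(v)f(w)\,e(v)e(w)\,q_d(\langle v,w\rangle)\,d\sigma(v)\,d\sigma(w).$$
Averaging over an orthonormal basis of $H_d$ shows that $b_\rho$ has the kernel $G_dq_d$. The Funk--Hecke formula gives its eigenvalues.

An $L_2$-orthonormal basis of each $H_{2k}$, divided by $\sqrt{a_k}$, therefore yields a $b_\rho$-orthonormal basis $(y_i)$ of $V$. Sum the same identity over this basis. We find that $\sum_iA(y_i)^2$ acts on $H_j$, for $j=d,d-2,\ldots$, as the scalar
$$\Psi(j)=\sum_{k=0}^d\frac{h_{2k}}{a_k}\int G_jG_{2k}q_d .$$
Clearly $\Psi(d)=\sum_kh_{2k}=M$. Summation by parts, together with $\int G_jq_dq_{2d}=q_d(1)=R$, gives
$$\Psi(j)=\frac R{a_d}-\sum_{k=0}^{d-1}\Bigl(\frac1{a_{k+1}}-\frac1{a_k}\Bigr)\int G_jq_dq_{2k}.$$
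The differences are nonnegative by Lemma \ref{ak}. By \eqref{dougall}, $q_dq_{2k}=\sum_lc_lq_l$ with $c_l\ge0$ and $l\equiv d\pmod2$. So $\int G_jq_dq_{2k}=\sum_{l\ge j}c_l$, which is nonincreasing in $j$. Hence $\Psi(j)\le\Psi(d)=M$.
\end{proof}

For several blocks, $V$ and $W$ are tensor products, and $A(f_1\otimes\cdots\otimes f_m)=\bigotimes_iA(f_i)$. Take $\rho=\bigotimes_i\rho_i$, with $\rho_i$ from Lemma \ref{top}. Then $b_\rho=\bigotimes_ib_{\rho_i}$. For a product basis, the matrix $\sum_jA(y_j)^2$ is the tensor product of the corresponding matrices for the blocks. So $\rho$ is balanced, and
$$\vr(\cE_\rho)=(\det b_\rho)^{1/(2M)}=\prod_i\kappa(n_i,d_i).$$
With Lemma \ref{ellipsoid} and \eqref{reduce}, this proves the second estimate of Theorem \ref{main}.

\subsection{General Polytopes}

\begin{proof}[Proof of Theorem \ref{sparse}]
We work in the setting of Section \ref{general}. By Lemma \ref{possparse} and \eqref{reduce}, it suffices to show that $\vr(\sq_Q^\pm)$ is within a factor $C^d$ of $R^{-1/2}$.

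Let $y_\gamma$ be the coefficient functionals of the basis $m_\gamma$. For a unit vector $e\in W$, \eqref{basic} gives $\sum_\gamma\|A(y_\gamma)e\|_2^2=\sum_a\|ee_a\|_D^2\le4^dR$. So for every $\rho$,
$$\vr(\cE_\rho)^2\le\frac1M\sum_\gamma b_\rho(y_\gamma)\le\frac{4^dR}M\le\frac{16^d}R .$$
Lemma \ref{ellipsoid} gives the upper bound.

For the lower bound, write each $\gamma\in\cB$ as $a(\gamma)+b(\gamma)$ with summands in $\cA$. For $\xi\in\R^{\cB}$ put
$$f_\xi=\sum_\gamma\xi_\gamma m_{a(\gamma)}m_{b(\gamma)}=\sum_{a\in\cA}m_ag_a,\qquad g_a=\sum_{\gamma:\,a(\gamma)=a}\xi_\gamma m_{b(\gamma)} .$$
The map $\xi\mapsto f_\xi$ is diagonal, with entries at least $1$. If $\|g\|_2=\|h\|_2=1$, then $gh=\frac14(g+h)^2-\frac14(g-h)^2$ lies in $\sq_Q^\pm$. Hence $f_\xi\in(2^dR\sum_a\|g_a\|_2^2)^{1/2}\,\sq_Q^\pm$.

Let $\xi$ be uniform in the unit ball. Its coordinates are uncorrelated, so $\E\sum_a\|g_a\|_2^2\le2^d$. At least half of the ball is therefore mapped into $2^{d+1}\sqrt R\;\sq_Q^\pm$, which gives the lower bound.
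\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Take a balanced $\rho$, and use as coordinates on $V$ the basis $f_1,\ldots,f_M$ dual to $y_1,\ldots,y_M$. Then $\cE_\rho$ is the unit ball, so $\vr(\widehat{\sq}_Q)\le C$.

The forms $r_1=\sum_{a,b}\rho_{ab}e_ae_b$ and $r_2=R^{-1}\sum_ae_a^2$ are nonnegative, and $\ell(r_1)=\ell(r_2)=1$. Put $r=(r_1+r_2)/2$. If $y$ is evaluation at a point $x$, then $A(y)=(e_a(x)e_b(x))_{a,b}$. Consequently
$$\sum_jf_j(x)^2=b_\rho(y)=R\,r_1(x)r_2(x)\le R\,r(x)^2 .$$
So the set in Lemma \ref{chain} is contained in $\sqrt R\,I_r$. By Lemma \ref{interval}, $\vr(\widehat{\pos}_Q)\ge c\sqrt{M/(R\Lambda_Q)}$.
\end{proof}

\section{The Cone of Powers of Linear Forms}

As in \cite{Ble06,Erg}, we pass from point evaluations to powers of linear forms by an averaging operator. For $v=(v_1,\ldots,v_m)\in S$, let $\delta_v(x)$ be the multiple of $\prod_i\langle v_i,\bar x_i\rangle^{2d_i}$ with $\ell(\delta_v)=1$, where $\bar x_i$ is the $i$th block of variables. Then $L_{N,D}^\pm=\conv\{\pm\delta_v:v\in S\}$. Define
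$$T:V\to V,\qquad Tf=\int_Sf(v)\,\delta_v\,d\sigma(v).$$

Since $\delta_v(w)=\delta_w(v)$ on $S$, we have $Tq_v=\delta_v$. Thus $L_{N,D}^\pm=T(I^\circ)$. The operator $T$ is a tensor product over the blocks. For one block, its eigenvalue on $H_{2k}$ is $\int t^{2d}G_{2k}\big/\int t^{2d}=t_k$, by the formulas of Funk--Hecke and Rodrigues; see also \cite{Ble04}. So $(\det T)^{1/M}=\prod_i\tau(n_i,d_i)$. By \eqref{reduce} and Lemma \ref{I},
$$\mu(L_{N,D})\asymp(\det T)^{1/M}\vr(I^\circ)\asymp\sqrt\Lambda\,\prod_i\tau(n_i,d_i).$$
This completes the proof of Theorem \ref{main}.

\section{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{quad}]
For one block with $d=1$ we have $G_1q_1=nt^2=1+(n-1)G_2$. So $a_0=1$ and $a_1=2/(n+2)$, while $\omega_1=1-\frac2{n(n+1)}$. Moreover $\log(1+\frac n{n_i+1})\asymp\log\frac{2n}{n_i}$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clr}]
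Suppose that $n'$ is bounded along a subsequence. The deleted block, if any, has $\kappa(n_i,1)\ge\sqrt{2/(n_i+2)}$, and $\Lambda\ge n/2$. By Lemma \ref{ak}, the product of the remaining factors $\kappa$ is bounded below. So $\theta_{N,D}$ is bounded below along the subsequence, by Theorem \ref{main}.

For the converse, write $M/R=\prod_i\beta_i$, where $\beta_i=\prod_{j=1}^{n_i-1}\frac{2d_i+j}{d_i+j}$. Then $\beta_i\ge(n_i+1)/2$, with equality if $d_i=1$, and $\beta_i\ge n_i^2/12$ if $d_i\ge2$. Hence
$$\Lambda\le mn+\sum_{d_i\ge2}n_i\log n_i\le Cm^2\max\Bigl(\max_{d_i=1}\beta_i,\ \max_{d_i\ge2}\beta_i^{2/3}\Bigr).$$
Let $\Pi$ be the product of the $\beta_i$ over the blocks that are not deleted. Then $\Pi\ge(3/2)^{m-1}$ and $\Pi\ge n'/4$. By Theorem \ref{main} and Lemma \ref{ak},
$$\theta_{N,D}^2\le C\Lambda R/M\le Cm^2\,\Pi^{-1/3}\le C\,\Pi^{-1/4},$$
which tends to $0$ as $n'\to\infty$.
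\end{proof}

\begin{proof}[Proof of Corollary \ref{dilate}]
For the polytopes $tQ$, as $t\to\infty$, we have $R/M\to2^{-\nu}$ and $\Vol(tQ)/M\to\nu!$. Theorem \ref{free} gives the bound.

A dilated cube is the multihomogeneous case with $m=\nu$, $n_i=2$ and $d_i=t$. Here $\Lambda\asymp\nu\log(\nu+1)$, and $\kappa(2,t)^\nu\ge2^{-\nu/2}$ by \eqref{kappa2}. So Theorem \ref{main} gives the matching lower bound for the normalization by $\sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Akbas and S. Sra, \emph{A proof of the Matrix Spencer conjecture}, arXiv:2608.28816.

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge Univ. Press, 1999.

\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, \emph{Asymptotic Geometric Analysis}, Parts I and II, Amer. Math. Soc., 2015 and 2021.

\bibitem{BK} N. Bansal and Y. Kook, \emph{A simpler proof of the Matrix Spencer theorem}, arXiv:2609.16100.

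\bibitem{Ble04} G. Blekherman, \emph{Convexity properties of the cone of nonnegative polynomials}, Discrete Comput. Geom. 32 (2004), 345--371.

\bibitem{Ble06} G. Blekherman, \emph{There are significantly more nonnegative polynomials than sums of squares}, Israel J. Math. 153 (2006), 355--380.

\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sums of squares and varieties of minimal degree}, J. Amer. Math. Soc. 29 (2016), 893--913.

\bibitem{Chi} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \emph{Real zeros of positive semidefinite forms I}, Math. Z. 171 (1980), 1--26.

\bibitem{CE} D. Cordero-Erausquin, \emph{On matrix-valued log-concavity and related Pr\'ekopa and Brascamp--Lieb inequalities}, Adv. Math. 351 (2019), 96--116.

\bibitem{Erc} E. Ercan, \emph{Vector balancing in convex order}, arXiv:2609.38228.

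\bibitem{Erg} A. A. Erg\"ur, \emph{Multihomogenous nonnegative polynomials and sums of squares}, arXiv:1601.04623.

\bibitem{Glu} E. D. Gluskin, \emph{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces}, Math. USSR-Sb. 64 (1989), 85--96.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.

\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985), 105--150.

\bibitem{KW} J. Kiefer and J. Wolfowitz, \emph{The equivalence of two extremum problems}, Canad. J. Math. 12 (1960), 363--366.

\bibitem{KMSZ} I. Klep, S. McCullough, K. \v{S}ivic and A. Zalar, \emph{There are many more positive maps than completely positive maps}, Int. Math. Res. Not. (2019), 3313--3375; arXiv:1611.02838.

\bibitem{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

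\bibitem{OZ} R. O'Donnell and Y. Zhao, \emph{Polynomial bounds for decoupling, with applications}, arXiv:1512.01603.

\bibitem{RS} J. M. Rojas and S. Sethuraman, \emph{Refined asymptotics for multigraded sums of squares}, arXiv:0901.3786.

\bibitem{Ste} S. Stein, \emph{The symmetry function in a convex body}, Pacific J. Math. 6 (1956), 145--148.

\end{thebibliography}

\end{document}
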